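\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\wh}{\widehat}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\G}{\mathcal{G}_n}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf The Discontinuity-Adjusted Wild Bootstrap on the Whole Support:\\
Necessary and Sufficient Conditions\\ for Right-Censored Competing Risks Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
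\maketitle

\begin{center}{\bf Summary}\end{center}
\noindent
Dobler's discontinuity-adjusted wild bootstrap is known to be consistent if the event time distribution has finitely many atoms and if time is stopped while the probability of being at risk is still positive. We remove both restrictions. For arbitrary event and censoring distributions, the wild bootstrap is consistent for the Aalen-Johansen estimator on the whole support if and only if the remaining cumulative incidence is of smaller order than the survival function of the censoring time. This condition is strictly weaker than the classical integrability condition of Gill and Ying. It does not even imply that the estimator has a limit process, and we characterize when such a limit exists. Parallel results hold for multivariate Nelson-Aalen estimators. Under the same tail condition, constant-width confidence bands on the whole support are asymptotically exact, and they can fail if ``of smaller order'' is relaxed to ``of at most the same order''.

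\section{Introduction}\label{sec:intro}

Simultaneous inference for cumulative hazard and cumulative incidence functions is often based on the wild bootstrap of \citet{lin97}. Its theory is usually developed for absolutely continuous event times; see \citet{beyersmann13}, \citet{bluhmki19} and \citet{dietrich25}. \citet{dobler17} observed that the usual scheme produces the wrong covariances when events are tied, and he repaired it. His conditional central limit theorems (Theorems 2.2, 3.2 and 4.2 of the arXiv version; see also the erratum by \citealp{doblermunko24}) rest on two restrictions. The event times may have only finitely many atoms, and time is stopped at a point where the probability of being at risk is positive. Our aim is to drop both and to find out exactly when the method works.

Let $(T_i,\kappa_i)$, $i=1,\dots,n$, be i.i.d.\ pairs of event times in $(0,\infty]$ and causes in $\{1,\dots,k\}$. Independently, let $C_i\in(0,\infty]$ be i.i.d.\ censoring times with $T_i\wedge C_i<\infty$. The distributions are otherwise arbitrary. Put $S(t)=P(T_1>t)$ and $G(t)=P(C_1>t)$, and write $f_-$ for the left-continuous version of $f$. The probability of being at risk is $\bar H=S_-G_-$. By the \emph{whole support} we mean
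\[
I=\{t\ge0:\bar H(t)>0\},\qquad\text{with endpoint }\tau=\sup I\le\infty .
\]
The cumulative incidence and hazard functions are $F_j(t)=P(T_1\le t,\kappa_1=j)$ and $A_j=\int_0^\cdot\d F_j/S_-$. We identify monotone functions with measures and let $0/0=0$. The data consist of
\[
N_{ji}(t)=1\{T_i\le t\wedge C_i,\ \kappa_i=j\},\qquad Y_i(t)=1\{T_i\wedge C_i\ge t\}.
\]
An omitted index is summed over, and bold letters denote vectors over the causes. The martingales $\mathbf M_i=\mathbf N_i-\int_0^\cdot Y_i\,\d\mathbf A$ have predictable covariation $\int_0^\cdot Y_i\,\d Q$, where
\[
\d Q=\diag(\d\mathbf A)-\Delta\mathbf A\,\d\mathbf A^\top;
\]
see \citet{abgk93}, Section II.4. The Nelson-Aalen, Kaplan-Meier and Aalen-Johansen estimators are $\wh A_j=\int_0^\cdot\d N_j/Y$, $\wh S(t)=\prod_{u\le t}(1-\Delta\wh A(u))$ and $\wh F_j=\int_0^\cdot\wh S_-\d\wh A_j$. We study $W_j=\sqrt n(\wh A_j-A_j)$ and $W_{F_1}=\sqrt n(\wh F_1-F_1)$ on $I$.

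Earlier work on the whole support mainly concerns one risk. \citet{gill83} and \citet{ying89} proved weak convergence of the Kaplan-Meier process under the condition
\begin{equation}\label{eq:gill}
\int_I\frac{\d F_1}{G_-}<\infty .
\end{equation}
Under \eqref{eq:gill} and for continuous $S$, \citet{dobler19} established the consistency of Efron's bootstrap and proposed the extension to competing risks as a next step. \citet{chenlo97} gave necessary and sufficient conditions for rates of uniform convergence of the Kaplan-Meier estimator. \citet{csorgo96} obtained Gaussian approximations up to large order statistics without conditions on the censoring. The recent bootstrap bands of \citet{lin26} assume absolute continuity and a terminal time with $\bar H>0$.

We show that the wild bootstrap is consistent for $W_{F_1}$ on $I$ if and only if
\begin{equation}\label{eq:main}
F_1(\tau-)-F_1(t)=o\big(G(t)\big)\qquad\text{as }t\uparrow\tau .
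\end{equation}
Since $W_{F_1}$ need not converge under \eqref{eq:main}, consistency has to be defined without reference to a limit. Let $D(I)$ be the space of c\`adl\`ag functions on $I$ with a finite limit at $\tau$. If $\tau\notin I$, that limit is denoted by $x(\tau)$. We equip $D(I)$ with the supremum norm $\|\cdot\|$ and the projection $\sigma$-field. For two laws on $D(I)$ let $\beta(\mu,\nu)=\sup_h|\int h\,\d\mu-\int h\,\d\nu|$, where $h$ ranges over the measurable $1$-Lipschitz functions with $|h|\le1$. \emph{Weak convergence} means $\beta$-convergence to a tight law, which is the usual notion for the supremum norm \citep[Chapters IV and V]{pollard84}.

\begin{defn}
A bootstrap process $\wh W$ is \emph{consistent} for $W$ if $\beta\big(\mathcal L(\wh W\mid\text{data}),\mathcal L(W)\big)\to0$ in outer probability as $n\to\infty$.
\end{defn}

If $W$ converges weakly, consistency is the familiar conditional central limit theorem.

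Section~\ref{sec:na} recalls the resampling scheme and treats Nelson-Aalen estimators. Section~\ref{sec:aj} turns to the Aalen-Johansen estimator, and Section~\ref{sec:bands} to confidence bands. Section~\ref{sec:disc} lists what remains open. The proofs occupy Appendices~\ref{app:blocks}--\ref{app:bands}.

\section{The Wild Bootstrap for Nelson-Aalen Estimators on the Whole Support}\label{sec:na}

Let $\xi_{j\ell i}$ be i.i.d.\ multipliers, independent of the data, with mean $0$ and variance $1$. \emph{Unless stated otherwise, we assume $E|\xi_{111}|^3<\infty$}, as holds for normal and centered Poisson multipliers. With unit vectors $e_1,\dots,e_k$, the scheme of \citet{dobler17} reads
\[
\wh{\mathbf W}=\sqrt n\sum_{i=1}^n\sum_{\ell=1}^k\int_0^\cdot\Big[\xi_{\ell\ell i}\sqrt{1-\Delta\wh A}\;e_\ell+\sum_{j\ne\ell}\operatorname{sign}(\ell-j)\,\xi_{j\ell i}\sqrt{\Delta\wh A_j/2}\;(e_j-e_\ell)\Big]\frac{\d N_{\ell i}}{Y}.
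\]
Write $P_\xi$, $E_\xi$, etc.\ for operations conditional on the data. We use only two properties.
\begin{itemize}
\item[(W1)] Given the data, $\wh{\mathbf W}$ is a sum of independent terms. Each is a multiplier times a single jump, at an event time $u$, of length at most $\sqrt n/Y(u)$.
\item[(W2)] $\cov_\xi(\Delta\wh{\mathbf W})=\frac nY\big(\diag(\Delta\wh{\mathbf A})-\Delta\wh{\mathbf A}\,\Delta\wh{\mathbf A}^\top\big)$.
\end{itemize}
Let $\mathbf U$ be a zero-mean c\`adl\`ag Gaussian martingale on $I$ with covariance measure $\d Q/\bar H$.

Fix $r\le k$. Let $W^{(r)}$, $\wh W^{(r)}$ and $U^{(r)}$ consist of the first $r$ components of $\mathbf W$, $\wh{\mathbf W}$ and $\mathbf U$, and put $A^{(r)}=A_1+\dots+A_r$. If $A^{(r)}$ is unbounded on $I$, then so is $W^{(r)}$, whereas $\wh W^{(r)}$ is bounded. We therefore exclude this case.

\begin{thm}\label{thm:na}
Let $A^{(r)}$ be bounded on $I$.
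\begin{itemize}
\item[(a)] $\wh W^{(r)}$ is consistent for $W^{(r)}$ if and only if
\begin{equation}\label{eq:na}
A^{(r)}(\tau-)-A^{(r)}(t)=o\big(S(t)G(t)\big)\qquad\text{as }t\uparrow\tau .
\end{equation}
\item[(b)] $W^{(r)}$ converges weakly if and only if $\int_I\d A^{(r)}/\bar H<\infty$. In this case the limit is $U^{(r)}$, and $\wh W^{(r)}$ is consistent even without the third moment of the multipliers.
\end{itemize}
\end{thm}

Part (a) is proved in Appendix~\ref{app:approx} and part (b) in Appendix~\ref{app:weak}. For $r=1$, only the first diagonal entry in (W2) is needed, so the theorem also covers the simpler univariate scheme in Section~2 of \citet{dobler17}.

\section{Extension to Aalen-Johansen Estimators}\label{sec:aj}

Put $U_\bullet=\sum_jU_j$ and $\wh W_\bullet=\sum_j\wh W_j$, and define
\begin{align*}
Z&=\int_0^\cdot\frac{\d U_\bullet}{1-\Delta A},& U_{F_1}&=\int_0^\cdot S_-\,\d U_1-\int_0^\cdot Z_-\,\d F_1,\\
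\wh Z&=\int_0^\cdot\frac{\d\wh W_\bullet}{1-\Delta\wh A},& \wh W_{F_1}&=\int_0^\cdot\wh S_-\,\d\wh W_1-\int_0^\cdot\wh Z_-\,\d\wh F_1 .
\end{align*}
Where a denominator vanishes, so does the jump in the numerator. Integration by parts shows that $U_{F_1}$ is the process of \citet{doblermunko24}. Likewise, $\wh W_{F_1}$ is the bootstrap process of \citet{dobler17}, with the right-continuous integrands that this erratum calls for. The following is our main result; its proof is in Appendix~\ref{app:approx}.

\begin{thm}\label{thm:aj}
$\wh W_{F_1}$ is consistent for $W_{F_1}$ if and only if \eqref{eq:main} holds.
\end{thm}

We next determine when there is also a limit process. Let $R(t)=F_1(I\cap(t,\infty))$ be the remaining incidence. On $\{S>0\}$, the variance of $Z$ is Greenwood's function
\[
\gamma=\int_0^\cdot\frac{\d A}{(1-\Delta A)\bar H}=\int_0^\cdot\frac{\d(1/S)}{G_-}.
\]
Put $w_m=4^{-m}\,\gamma\big(\{t:2^{-m}<R(t)\le2^{1-m}\}\big)$ for $m\ge1$.

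\begin{thm}\label{thm:weak}
\begin{itemize}
\item[(a)] If \eqref{eq:gill} holds, then $W_{F_1}$ converges weakly to $U_{F_1}$, and $\wh W_{F_1}$ is consistent even without the third moment of the multipliers.
\item[(b)] If \eqref{eq:gill} fails, then $W_{F_1}$ converges weakly if and only if \eqref{eq:main} holds together with
\begin{equation}\label{eq:test}
\int_I\min(R,S-R)\,\d(1/G)<\infty\quad\text{and}\quad\sum_{m\ge1}e^{-\varepsilon/w_m}<\infty\ \text{ for all }\varepsilon>0 .
\end{equation}
The limit is again $U_{F_1}$, and $\wh W_{F_1}$ converges to it conditionally.
\end{itemize}
\end{thm}

The proof is in Appendix~\ref{app:weak}. The series in \eqref{eq:test} is a test of Chibisov-O'Reilly type; cf.\ \citet{oreilly74}. Replacing $C_i$ by $C_i\wedge K$ makes $I=[0,K]$ and renders the integrals in Theorems~\ref{thm:na}(b) and \ref{thm:weak}(a) finite. Hence the theorems of \citet{dobler17} hold without his finiteness condition:

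\begin{cor}
Let $\bar H(K)>0$. For arbitrary distributions, and for all multipliers with mean $0$ and variance $1$, the processes $\wh{\mathbf W}$ and $\wh W_{F_1}$ converge conditionally on $[0,K]$ to $\mathbf U$ and $U_{F_1}$, in outer probability.
\end{cor}

\begin{rem}[Three different regimes]\label{rem:ex}
Let $k=1$ and $S(t)=e^{-t}$. Let the censoring survival function be $G(t)=\phi(t)e^{-t}$ with $\phi$ nondecreasing. Then $R=S$, and $w_m$ lies between $\frac38/\phi(m\log2)$ and $\frac38/\phi((m-1)\log2)$. Consequently,
\begin{align*}
\text{\eqref{eq:gill} holds}&\iff\textstyle\int_0^\infty\d t/\phi(t)<\infty,\\
W_{F_1}\text{ converges weakly}&\iff\phi(t)/\log t\to\infty,\\
\text{the wild bootstrap is consistent}&\iff\phi(t)\to\infty .
\end{align*}
For gamma censoring, $\phi(t)=1+t$, there is weak convergence although \eqref{eq:gill} fails. For $\phi(t)=1+\log(1+t)$ there is no limit process, but the wild bootstrap still works.
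\end{rem}

\section{Confidence Bands on the Whole Support}\label{sec:bands}

Without a limit process, closeness in $\beta$ does not by itself justify the use of bootstrap quantiles, because the law of $\|W_{F_1}\|$ could concentrate on ever shorter intervals. Our approximation is fine enough to overcome this. For $\alpha\in(0,1)$ let $\wh z_\alpha$ be the conditional $(1-\alpha)$-quantile of $\|\wh W_{F_1}\|$.

\begin{thm}\label{thm:band}
Assume \eqref{eq:main}, and suppose that $U_{F_1}$ does not vanish identically. Then
\[
\sup_{z\ge0}\big|P_\xi(\|\wh W_{F_1}\|\le z)-P(\|W_{F_1}\|\le z)\big|\to0\quad\text{in probability},
\]
and $P\big(|\wh F_1(t)-F_1(t)|\le\wh z_\alpha/\sqrt n\text{ for all }t\in I\big)\to1-\alpha$.
\end{thm}

The band thus extends beyond the largest observation. The small $o$ in \eqref{eq:main} cannot be replaced by a large $O$:

\begin{prop}\label{prop:sharp}
For all $\alpha,\varepsilon\in(0,1)$ there are distributions with $k=1$ and $F_1(\tau-)-F_1(t)=O(G(t))$ for which $\liminf_nP(\|W_{F_1}\|\le\wh z_\alpha)\le\varepsilon$.
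\end{prop}

Both results are proved in Appendix~\ref{app:bands}.

\section{Discussion and Future Research}\label{sec:disc}

Ties place no restriction on the adjusted wild bootstrap. Its only obstacle is a tail in which a non-negligible part of the incidence is likely to go unobserved, and \eqref{eq:main} says exactly when this does not happen.

Some questions remain. Condition \eqref{eq:main} is necessary for consistency as a process, and it is sharp for the band in the sense of Proposition~\ref{prop:sharp}. We do not claim that the band fails for every distribution violating it. Outside Theorems~\ref{thm:na}(b) and \ref{thm:weak}(a) we use a third moment of the multipliers, and we have not determined the weakest moment assumption. Studentized bands on the whole support, left-truncation and general multi-state models are not treated here.

\appendix

\section{A Common Representation and Dyadic Blocks}\label{app:blocks}

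We treat both estimators at once, with the following dictionary. Here $q=R/S\le1$, and $\mathbf 1$ is the vector of ones.
\[
\begin{array}{c|cccccc}
&(W,\wh W,U)&R(t)&g&s&\wh s&\text{rows of }B\\\hline
\text{(NA)}&(W^{(r)},\wh W^{(r)},U^{(r)})&A^{(r)}(I\cap(t,\infty))&\bar H&1&1&e_1^\top,\dots,e_r^\top\\
\text{(AJ)}&(W_{F_1},\wh W_{F_1},U_{F_1})&F_1(I\cap(t,\infty))&G_-&S_-&\wh S_-&e_1^\top,\ q\mathbf 1^\top
\end{array}
\]
Events of types $1,\dots,r$ in case (NA), and of type $1$ in case (AJ), are called \emph{relevant}. In both cases $sg=\bar H$, and an individual has an observed relevant event in $\d u$ with probability $-g\,\d R$. Conditions \eqref{eq:na} and \eqref{eq:main} both read
\begin{equation}\label{eq:C}
g(\tau-)>0\qquad\text{or}\qquad R(t)/g(t+)\to0\ \text{ as }t\uparrow\tau .
\end{equation}
We assume $R(0)>0$, since otherwise $W=\wh W=U=0$. The symbol $|\cdot|$ denotes the Euclidean norm of vectors and the trace norm of matrices. Constants $c$ may change from line to line and never depend on $n$ or on the block index $m$ below.

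With $\omega=ng\wh s/Y=(\wh s/s)(n\bar H/Y)$ on $\{Y>0\}$ and $\omega=0$ elsewhere, define
\[
\Gamma=\int_0^\cdot sB\,\d\mathbf U,\quad
\zeta_i=\frac1{\sqrt n}\int_0^\cdot\frac{B\,\d\mathbf M_i}{g},\quad
\zeta=\sum_{i=1}^n\zeta_i,\quad
\Xi=\int_0^\cdot\omega\,\d\zeta,\quad
\wh\Xi=\int_0^\cdot\wh sB\,\d\wh{\mathbf W}.
\]
Both $\Gamma$ and $\zeta$ are martingales with covariance measure $\d\Sigma=(s/g)B\,\d Q\,B^\top$.

In case (NA) let $\Psi$ be the identity. In case (AJ), for $t$ with $R(t-)>0$, let
\[
(\Psi x)(t)=x_1(t)-\int_{(0,t]}x_2(u-)\,\pi_t(\d u),
\]
where $\pi_t=R(t)\,\d(1/R)$ if $R(t)>0$, and $\pi_t$ is the unit mass at $t$ otherwise. This is the integration by parts device of \citet[Lemma 2.9]{gill83}. Since $\pi_t$ has mass at most one on $(0,t]$,
\begin{equation}\label{eq:Psi}
|(\Psi x)(t)|\le2\sup_{[0,t]}|x| .
\end{equation}
If $x_2=\int_0^\cdot R\,\d z$ with $z(0)=0$, then $\Psi x=x_1-\int_0^\cdot z_-\d F_1$. On $\{S>0,Y>0\}$, Duhamel's equation \citep[Section IV.3.1]{abgk93} gives
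\begin{equation}\label{eq:duhamel}
Z_n:=\sqrt n\Big(1-\frac{\wh S}S\Big)=\sqrt n\int_0^\cdot\frac{\wh S_-}{S}\frac{\d M}{Y}.
\end{equation}
In case (AJ) we thus have $\Gamma_2=\int R\,\d Z$ and $\Xi_2=\int R\,\d Z_n$, and $W=\Xi_1-\int Z_{n-}\d F_1$ on $\{Y>0\}$. Hence, in both cases and on $\{R_->0\}$,
\begin{equation}\label{eq:rep}
U=\Psi\Gamma,\qquad W=\Psi\Xi\ \text{ on }\{Y>0\}.
\end{equation}

Let $t_0=0$, $t_m=\inf\{t\ge0:R(t)\le2^{-m}\}$ and $J_m=(t_{m-1},t_m]$. Statements about $J_m$ always refer to non-empty blocks. For these, $t_m\in I$ and $2^{-m}\le R_-\le c2^{-m}$ on $J_m$. Put $\eta_m=2^{-m}/g(t_m)$, and $\eta_m=0$ if $J_m$ is empty. Write $\osc_m(x)=\sup_{t\in J_m}|x(t)-x(t_{m-1})|$.

For the rest of this appendix and the next, assume \eqref{eq:C}. Then $\eta_m\to0$: either $g(t_m)$ stays bounded away from zero, or $t_m\uparrow\tau$ and $\eta_m\le R(t_m-)/g(t_m)\to0$. It follows that $\max_{m\le l}2^{m-l}\eta_m\to0$ as $l\to\infty$. We can therefore choose integers $m_n$ such that $2^{m_n}/\sqrt n\to\infty$ so slowly that
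\[
\delta_n^2:=n^{-1}4^{m_n}\max_{m\le m_n}2^{m-m_n}\eta_m\to0 .
\]
Put $\tau_n=t_{m_n}$ and $\theta_m=\delta_n2^{(m-m_n)/2}$ for $m\le m_n$. We take $n$ so large that $0<\delta_n\le1/4$. By construction,
\begin{equation}\label{eq:theta}
4^m\eta_m\le n\theta_m^2,\qquad\sum_{l\le m}\theta_l^a\le c_a\theta_m^a\le c_a\delta_n^a\quad\text{for each }a>0 .
\end{equation}

\begin{lem}\label{lem:block}
For all $m$ we have $\gamma(t_m-)\le1/\bar H(t_m)\le4^m\eta_m$ and $\tr\Sigma(J_m)\le c\eta_m$. For $m\le m_n$, both $n^{-1/2}/g(t_m)$ and the total variation of $\zeta_i$ on $J_m$ are at most $c\theta_m$.
\end{lem}

\begin{proof}
The first inequality follows from $\d\gamma=\d(1/S)/G_-$. In case (NA), $1/\bar H(t_m)=2^m\eta_m$. In case (AJ), use $S(t_m-)\ge R(t_m-)\ge2^{-m}$. Also $n^{-1/2}/g(t_m)=n^{-1/2}2^m\eta_m\le\sqrt{\eta_m}\,\theta_m$.

In case (NA), the other claims follow from $A^{(r)}(J_m)\le c2^{-m}$. In case (AJ), we have $R_-\le2^{1-m}$ and $S_-\ge2^{-m}$ on $J_m$, and $\d A/S=\d(1/S)$. Therefore
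\[
A_1(J_m)\le2,\qquad\int_{J_m}q\,\d A\le1+\int_{(t_{m-1},t_m)}R\,\d(1/S)\le3 .
\]
This bounds the variation of $\int B\,\d\mathbf M_i$ on $J_m$ by a constant. It also bounds the trace, because $\tr\d\Sigma\le(\d F_1+Rq\,\d A)/G_-$.
\end{proof}

Let $\G$ be the event that, for all blocks $J_m$ with $m\le m_n$,
\[
\sup_{u\le t_m}\Big|\frac{Y(u)}{n\bar H(u)}-1\Big|\le\theta_m^{1/2}\qquad\text{and}\qquad\sup_{u<t_m}\Big|\frac{\wh S(u)}{S(u)}-1\Big|\le\theta_m^{1/2}.
\]
On $\G$ we have $Y(\tau_n)>0$, and
\begin{equation}\label{eq:omega}
|\omega-1|\le c\theta_m^{1/2}\ \text{ on }J_m,\qquad n/Y(t_m)\le2\cdot4^m\eta_m\le2n\theta_m^2 .
\end{equation}

\begin{lem}\label{lem:good}
$P(\G)\to1$, and $E[1_{\G}\sup_{u<t_m}Z_n^2(u)]\le c4^m\eta_m$ for $m\le m_n$.
\end{lem}

\begin{proof}
The process $Y/(n\bar H)$ is a martingale with mean one and variance at most $\theta_m^2$ at $t_m$. By Doob's inequality, the first bound defining $\G$ fails with probability at most $\theta_m$.

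Let $\widetilde Z$ be the integral in \eqref{eq:duhamel} with the predictable factor $1\{\wh S_-\le2S_-,\ Y\ge n\bar H/2\}$ inserted. Then $\langle\widetilde Z\rangle\le8\gamma$. By Lemma~\ref{lem:block}, $\sup_{u<t_m}|\widetilde Z(u)|\le\sqrt n\,\theta_m^{1/2}$ except with probability $8\theta_m$. Suppose that this bound and the bound on $Y$ hold. Then $Z_n=\widetilde Z$ on $[0,t_m)$ up to and including $\inf\{u:\wh S(u)>2S(u)\}$. At that time we would have $\wh S/S\le3/2$, contradicting right-continuity, so it does not occur before $t_m$. Thus $P(\G^c)\le9\sum_m\theta_m\to0$. The moment bound is Doob's inequality for $\widetilde Z$.
\end{proof}

Call a sequence of processes $x_n$ \emph{negligible} if, for some $a>0$,
\[
P\Big(\sup_{[0,t_m]}|x_n|>\theta_m^a\text{ for some }m\le m_n\Big)\to0 .
\]
Negligibility is preserved by sums and, in view of \eqref{eq:Psi}, by $\Psi$. By \eqref{eq:theta} and Markov's inequality with $a=b/2$, it is implied by
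\begin{equation}\label{eq:negl}
x_n(0)=0\quad\text{and}\quad E[1_{\G}\osc_m(x_n)]\le c\theta_m^b\ \text{ for some $b>0$ and all $m\le m_n$}.
\end{equation}

\section{A Blockwise Gaussian Coupling}\label{app:coupling}

We combine Gaussian smoothing with Lindeberg's replacement method, as in the coupling of \citet{yurinskii77}; see \citet[Chapter 10]{pollard02}. The amount of smoothing varies from block to block.

Let $\nu_m=\lceil\theta_m^{-1/10}\rceil$. Cutting at quantiles of $\tr\Sigma$, we partition $J_m$ into at most $2\nu_m$ \emph{cells}, alternately open intervals and single points, such that $\tr\Sigma(p)\le c/\nu_m$ for each open cell $p$. Denote this partition by $\mathcal P_m$, and the increment of a function $x$ over a cell $p$ by $x(p)$.

All our random objects take values in standard Borel spaces. Couplings with a common marginal can therefore be glued together, and we do so without further mention.

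\begin{lem}\label{lem:coupling}
Let $y=\sum_iy_i$ be a finite sum of independent c\`adl\`ag martingales on $[0,\tau_n]$ with $y_i(0)=0$, of the same dimension as $\Gamma$. Suppose that, for all $m\le m_n$,
\[
\text{\rm(i)}\ \ \sum_iE\Big(\sum_{p\in\mathcal P_m}|y_i(p)|^2\Big)^{3/2}\le c\theta_m,\qquad
\text{\rm(ii)}\ \ \sum_{p\in\mathcal P_m}|\cov(y(p))-\Sigma(p)|\le\theta_m^{1/4}.
\]
Then $y$ and $\Gamma$ can be coupled such that
\[
P\Big(\sup_{[0,t_m]}|y-\Gamma|>\theta_m^{1/120}\text{ for some }m\le m_n\Big)\le c\delta_n^{1/120}.
\]
\end{lem}

\begin{proof}
For $p\in\mathcal P_m$ put $\sigma_p=\theta_m^{1/10}$. Let $v_i=(y_i(p)/\sigma_p)_p$, $v=\sum_iv_i$ and $v'=(\Gamma(p)/\sigma_p)_p$, where $p$ runs through the cells of all blocks with $m\le m_n$. Let $\chi=(\chi_p)_p$ and $\chi'$ be independent standard normal vectors of the same dimension.

For measurable $f$ with $|f|\le1$ put $\bar f(x)=Ef(x+\chi)$. The $j$th derivative of $\bar f$ in a unit direction $e$ equals $E[f(x+\chi)H_j(e^\top\chi)]$, with $H_j$ the $j$th Hermite polynomial. For $j\le3$ it is therefore bounded by a universal constant, whatever the dimension.

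Replace the $v_i$ one at a time by independent centered Gaussian vectors with the same covariances. The third absolute moment of the replacement is at most $c(E|v_i|^2)^{3/2}\le cE|v_i|^3$. By Taylor's formula, Minkowski's inequality and (i), $E\bar f(v)$ changes by at most
\[
c\sum_iE|v_i|^3\le c\Big(\sum_m\theta_m^{1/3-1/10}\Big)^3\le c\delta_n^{7/10}.
\]
The covariance matrices of $v$ and $v'$ are block diagonal over the cells, because martingale increments are uncorrelated. Interpolating linearly between them and using (ii), we incur a further error of at most
\[
c\,|\cov(v)-\cov(v')|\le c\sum_m\theta_m^{1/4-1/5}\le c\delta_n^{1/20}.
\]
So $v+\chi$ and $v'+\chi'$ are within total variation distance $c\delta_n^{1/20}$. Couple them maximally. Except with that probability, the step functions
\[
\bar y(t)=\sum_{p\subset(0,t]}(y(p)+\sigma_p\chi_p),\qquad\bar\Gamma(t)=\sum_{p\subset(0,t]}(\Gamma(p)+\sigma_p\chi'_p)
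\]
coincide.

It remains to compare $y$ with $\bar y$. Doob's and Rosenthal's inequalities, with (i) and (ii), give for the open cells $p$ of $J_m$
\begin{align*}
\sum_pE\sup_{t\in p}|y(t)-y(\inf p)|^3&\le c\sum_p\Big[(\tr\cov(y(p)))^{3/2}+\sum_iE|y_i(p)|^3\Big]\\
&\le c\big(\nu_m^{-1/2}+\theta_m^{3/8}+\theta_m\big)\le c\theta_m^{1/20}.
\end{align*}
The partial sums of the noise within $J_m$ have expected maximal length at most $c\theta_m^{1/10}\nu_m^{1/2}\le c\theta_m^{1/20}$. Hence $E\osc_m(y-\bar y)\le c\theta_m^{1/60}$, and by \eqref{eq:theta} also $E\sup_{[0,t_m]}|y-\bar y|\le c\theta_m^{1/60}$. The same holds for $\Gamma-\bar\Gamma$. Apply Markov's inequality and sum over $m$.
\end{proof}

\section{Consistency of the Wild Bootstrap}\label{app:approx}

Let $U^n=U(\cdot\wedge\tau_n)$. Let $\mathcal J_n$ consist of the blocks $J_m$, $m\le m_n$, and of the remainder $I\cap[\tau_n,\infty)$.

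\begin{prop}\label{prop:approx}
Assume \eqref{eq:C}. There are $\varepsilon_n\to0$ and numbers $\lambda_J=\lambda_{n,J}>0$ with $\sum_{J\in\mathcal J_n}\lambda_J\to0$ such that $W$ and $U^n$ can be coupled with
\[
P\Big(\sup_J|W-U^n|>\lambda_J\text{ for some }J\in\mathcal J_n\Big)\le\varepsilon_n .
\]
For all data in an event of probability at least $1-\varepsilon_n$, the same holds for the conditional law of $\wh W$.
\end{prop}

\begin{proof}
\emph{Step 1: the estimator on $[0,\tau_n]$.}
The sum $\zeta=\sum_i\zeta_i$ satisfies (ii) of Lemma~\ref{lem:coupling} trivially. By Lemma~\ref{lem:block}, the left side of (i) is at most $c\theta_m\tr\Sigma(J_m)\le c\theta_m$. So $\zeta-\Gamma$ is negligible under a suitable coupling.

By \eqref{eq:omega}, on $\G$ the increments of $\Xi-\zeta$ within $J_m$ are those of the martingale $\int(\omega-1)1\{|\omega-1|\le c\theta_m^{1/2}\}\,\d\zeta$. Doob's inequality gives $E[1_{\G}\osc_m(\Xi-\zeta)]\le c\theta_m^{1/2}$. By \eqref{eq:negl} and \eqref{eq:rep}, $W-U$ is negligible. In case (AJ) we also obtain, from $W=\Xi_1-\int Z_{n-}\d F_1$ and Lemma~\ref{lem:good},
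\begin{equation}\label{eq:oscW}
E[1_{\G}\osc_m(W)]\le c+c2^{-m}(4^m\eta_m)^{1/2}\le c .
\end{equation}

\emph{Step 2: the bootstrap martingale.}
Let $\wh\Sigma$ be the conditional covariance measure of $\wh\Xi$. At each time, $\Delta\mathbf M_i=\Delta\mathbf N_i-\Delta\mathbf A$ for the individuals at risk, and $\Delta\mathbf M_i=0$ for the others. Empirical covariance matrices are invariant under shifts, so
\[
Y\big(\diag(\Delta\wh{\mathbf A})-\Delta\wh{\mathbf A}\,\Delta\wh{\mathbf A}^\top\big)=\sum_i\Delta\mathbf M_i\,\Delta\mathbf M_i^\top-\frac{\Delta\mathbf M\,\Delta\mathbf M^\top}Y .
\]
Writing $[\,\cdot\,]$ for the optional covariation, we deduce from (W2) that
\[
\wh\Sigma(p)=\sum_i\int_p\omega^2\,\d[\zeta_i]-\int_p\frac{\omega^2}{Y}\,\d[\zeta].
\]
Both $\sum_i[\zeta_i](p)$ and $[\zeta](p)$ are positive semidefinite with mean $\Sigma(p)$. For $p\in\mathcal P_m$, the terms $[\zeta_i](p)$ are i.i.d.\ and bounded by $c\theta_m^2$. Hence
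\[
E\Big|\sum_i[\zeta_i](p)-\Sigma(p)\Big|\le c\theta_m(\tr\Sigma(p))^{1/2}.
\]
Together with \eqref{eq:omega} and the Cauchy-Schwarz inequality, this yields
\[
E\Big[1_{\G}\sum_{p\in\mathcal P_m}|\wh\Sigma(p)-\Sigma(p)|\Big]\le c\big(\theta_m^{1/2}+\theta_m^2+\theta_m\nu_m^{1/2}\big)\le c\theta_m^{1/2}.
\]
By Markov's inequality and \eqref{eq:theta}, there is an event $\G'\subset\G$ with $P(\G')\to1$ on which $\wh\Xi$ satisfies (ii) conditionally, for all $m\le m_n$.

By (W1), each summand of $\wh\Xi$ is a multiplier times a single jump. On $\G'$, the jumps in $J_m$ have length at most $c\sqrt n\,\wh s/Y=c\,\omega/(\sqrt n\,g)\le c\theta_m$. Their squared lengths add up to $\tr\wh\Sigma(J_m)\le c$. Since $E|\xi_{111}|^3<\infty$, (i) holds as well. So Lemma~\ref{lem:coupling} applies to the conditional law of $\wh\Xi$, for all data in $\G'$.

\emph{Step 3: $\wh W-\Psi\wh\Xi$ is negligible.}
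In case (NA) this difference is zero, so consider (AJ). By (W2),
\[
\var_\xi(\Delta\wh Z)=\frac{n}{Y-\Delta N}-\frac nY\qquad\text{if }Y>\Delta N,
\]
and $\Delta\wh Z=0$ otherwise. Telescoping gives
\begin{equation}\label{eq:varZ}
\var_\xi\wh Z(t)\le n\ \text{ for all }t,\qquad\var_\xi\wh Z(t-)\le n/Y(t)\ \text{ if }Y(t)>0 .
\end{equation}
On $\G$ we have $\Psi\wh\Xi=\wh\Xi_1-\int\wh Z^\circ_-\,\d F_1$ on $[0,\tau_n]$, where $\wh Z^\circ=\int(\wh S/S)\,\d\wh Z$. Fix $m$ and let $x=n^{-1/2}(W-W(t_{m-1}))$. For $t\in J_m$, the increment of $\Psi\wh\Xi-\wh W$ over $(t_{m-1},t]$ equals
\[
\wh Z(t-)x(t)-\int_{(t_{m-1},t)}x\,\d\wh Z+\int_{(t_{m-1},t]}(\wh Z-\wh Z^\circ)_-\,\d F_1 .
\]
Apply Doob's inequality conditionally to $\wh Z$, to $\int x\,\d\wh Z$ and to $\wh Z-\wh Z^\circ=\int(1-\wh S/S)\,\d\wh Z$. By \eqref{eq:varZ} and \eqref{eq:omega}, on $\G$,
\begin{align*}
E_\xi\osc_m(\wh W-\Psi\wh\Xi)&\le c\Big(\frac n{Y(t_m)}\Big)^{1/2}\Big(\frac{\osc_m(W)}{\sqrt n}+2^{-m}\theta_m^{1/2}\Big)\\
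&\le c\theta_m\osc_m(W)+c\theta_m^{1/2}.
\end{align*}
Now \eqref{eq:oscW} and \eqref{eq:negl} give the claim.

\emph{Step 4: the remainder.}
Let $\wh R$ be the total increment after $\tau_n$ of $\wh A_1+\dots+\wh A_r$ in case (NA), and of $\wh F_1$ in case (AJ). We have $E[\wh s\,1\{Y>0\}]\le s$ on $I$. In case (AJ) this holds because $\wh S/S$, stopped at the largest observation, is a nonnegative martingale with mean one. Therefore $E\wh R\le R(\tau_n)\le2^{-m_n}$, and
\[
E\sup_{t\ge\tau_n}|W(t)-W(\tau_n)|\le2\sqrt n\,2^{-m_n}\to0 .
\]
For a relevant type $j$, (W2) bounds the conditional variance of $\int_{(\tau_n,\infty)}\wh s\,\d\wh W_j$ by
\[
n\sum_{u>\tau_n}\frac{\wh s(u)^2\Delta N_j(u)}{Y(u)^2}\le n\sum_{u>\tau_n}\big(\wh s(u)\Delta\wh A_j(u)\big)^2\le n\wh R^2 .
\]
In case (AJ), moreover, $\int_{(\tau_n,\infty)}|\wh Z_-|\,\d\wh F_1\le\wh R\sup|\wh Z|$. By \eqref{eq:varZ} and Doob's inequality,
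\[
E_\xi\sup_{t\ge\tau_n}|\wh W(t)-\wh W(\tau_n)|\le c\sqrt n\,\wh R,
\]
and the right side has expectation at most $c\sqrt n\,2^{-m_n}$.

Finally, take $\lambda_{J_m}=\theta_m^a$ with $a>0$ small enough, and $\lambda_J=\delta_n^a+(\sqrt n\,2^{-m_n})^{1/2}$ for the remainder. Steps 1 and 4 prove the assertion for $W$. By Markov's inequality, the exceptional events of Steps 3 and 4 have conditional probability tending to zero in probability. With Step 2 and \eqref{eq:Psi}, this proves the assertion for $\wh W$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:na}(a) and \ref{thm:aj}]
If \eqref{eq:C} holds, Proposition~\ref{prop:approx} shows that both $\mathcal L(W)$ and $\mathcal L(\wh W\mid\text{data})$ are at vanishing $\beta$-distance from $\mathcal L(U^n)$. This is consistency.

Suppose that \eqref{eq:C} fails. Then $\tau\notin I$, and there are $b>0$ and $u_l\uparrow\tau$ with $R(u_l)\ge b\,g(u_l+)$. Put $p_l=R(u_l)g(u_l+)\to0$ and consider the sample size $n=\lceil1/p_l\rceil$. The probability that no relevant event is observed after $u_l$ is at least $(1-p_l)^n\to e^{-1}$. On that event, $\wh W$ is constant from $u_l$ on, by (W2), whereas
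\[
|W(\tau)-W(u_l)|\ge\sqrt{n/k}\,R(u_l)\ge\sqrt{b/k}.
\]
Consider the test function $h_l(x)=\min(1,|x(\tau)-x(u_l)|/2)$. We have shown that
\begin{equation}\label{eq:hl}
\liminf_lEh_l(W)>0,
\end{equation}
while $E_\xi h_l(\wh W)=0$ with probability at least $e^{-1}+o(1)$. So $\wh W$ is not consistent.
\end{proof}

\section{Weak Convergence}\label{app:weak}

\begin{lem}\label{lem:weak}
$W$ converges weakly if and only if \eqref{eq:C} holds and $U$ has paths in $D(I)$ almost surely. The limit is then $U$.
\end{lem}

\begin{proof}
For any random element $V$ of $D(I)$ we have $Eh_l(V)\to0$. So weak convergence is incompatible with \eqref{eq:hl}, and it implies \eqref{eq:C}. Under \eqref{eq:C}, Proposition~\ref{prop:approx} allows us to replace $W$ by $U^n$.

The process $U$ is constant from $\sup_mt_m$ on, and it jumps only at atoms of $R$. Hence $U^n(t)\to U(t)$ for each $t\in I$. A weak limit in $D(I)$ thus has the finite-dimensional distributions of $U$, which forces $U\in D(I)$ almost surely. Conversely, if $U\in D(I)$ almost surely, then $\|U^n-U\|\to0$. Moreover, $U$ is tight, because the functions in $D(I)$ that jump only at atoms of $R$ form a separable closed subspace.
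\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:na}(b) and \ref{thm:weak}(a)]
Suppose that $-\int_I\d R/g<\infty$. Then \eqref{eq:C} holds, since $R(t)/g(t+)\le-\int_{I\cap(t,\infty)}\d R/g$. For non-empty $J_m$, the interval $[t_m,t_{m+1}]$ has $R$-mass at least $2^{-m-1}$, and no point lies in more than two of these intervals. Hence $\sum_m\eta_m\le-4\int_I\d R/g$. The measure $\Sigma$ is carried by the blocks, so $\tr\Sigma(I)<\infty$ by Lemma~\ref{lem:block}. Thus $\Gamma$ converges almost surely at $\tau$.

This gives $U\in D(I)$ in case (NA). In case (AJ), there is nothing to prove if $\tau\in I$ or if $R$ vanishes somewhere on $I$. Otherwise, integration by parts yields
\begin{equation}\label{eq:VRZ}
U=V+RZ,\qquad V=\Gamma_1-\Gamma_2,
\end{equation}
and $RZ=R\int\d\Gamma_2/R\to0$ by Kronecker's lemma. Now apply Lemma~\ref{lem:weak}.

To remove the third moment, note that
\[
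\|\wh W\|\le2\sup_{[0,\tau_n]}|\wh\Xi|+\sum_{m\le m_n}\osc_m(\wh W-\Psi\wh\Xi)+\sup_{t\ge\tau_n}|\wh W(t)-\wh W(\tau_n)| .
\]
On $\G'$ we have $\tr\wh\Sigma([0,\tau_n])\le\tr\Sigma(I)+c\delta_n^{1/4}$. Steps 3 and 4 above use only the variance of the multipliers. Hence there are data-dependent $\Lambda_n=O_P(1)$ such that, on $\G'$,
\[
E_\xi\|\wh W\|\le\Lambda_n(\var\xi)^{1/2}
\]
for every centered square-integrable multiplier law. Split each multiplier as $\xi'+\xi''$, where $\xi'$ is a centered truncation of $\xi$. The process $\wh W$ is linear in the multipliers. Its part based on $\xi'$ converges conditionally to $(\var\xi')^{1/2}U$, and the other part is controlled by the last display. Letting the truncation level tend to infinity proves consistency.

For the converse in Theorem~\ref{thm:na}(b), Lemma~\ref{lem:weak} shows that the Gaussian martingales $U_j$, $j\le r$, converge at $\tau$. So their total variances $\int_I(1-\Delta A_j)\,\d A_j/\bar H$ are finite. As $A_j$ is bounded, it has only finitely many jumps exceeding $1/2$. Thus $\int_I\d A_j/\bar H<\infty$.
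\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(b)]
Since \eqref{eq:gill} fails, $I=[0,\tau)$ and $S\ge R>0$ on $I$. By Lemma~\ref{lem:weak} and Theorem~\ref{thm:aj}, it suffices to show that $U$ converges almost surely at $\tau$ if and only if \eqref{eq:test} holds.

If $U$ converges almost surely, then it converges in $L^2$, being Gaussian. Let $(\mathcal F_u)$ be the filtration of $\mathbf U$. By \eqref{eq:VRZ},
\[
E[U(\tau)\mid\mathcal F_u]=\lim_{t\uparrow\tau}\big(V(u)+R(t)Z(u)\big)=V(u).
\]
So $V$ is $L^2$-bounded and tends to $U(\tau)$. Consequently, $U$ converges if and only if $V$ is $L^2$-bounded and $RZ\to0$ almost surely.

Let $\rho=R(S-R)/S$. The product rule and $R_-/S_-=q(1-\Delta A)+\Delta A_1$ give
\begin{align*}
-\d\rho&=S_-\big[(1-\Delta A_1)\,\d A_1-2q(1-\Delta A)\,\d A_1+q^2(1-\Delta A)\,\d A\big]\\
&=S_-(e_1-q\mathbf 1)^\top\d Q\,(e_1-q\mathbf 1).
\end{align*}
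The total variance of $V$ is therefore $-\int_I\d\rho/G_-=\rho(0)+\int_I\rho\,\d(1/G)$. Since $\rho\le\min(R,S-R)\le2\rho$, it is finite exactly under the first condition in \eqref{eq:test}.

Next, $\{2^{-m}<R\le2^{1-m}\}=[t_{m-1},t_m)$. Let $z_m$ be the supremum of $2^{-m}|Z-Z(t_{m-1}-)|$ over this interval, with $z_m=0$ if the interval is empty. On the interval we have $R|Z|\le2\sum_{l\le m}2^{l-m}z_l$. Conversely, $z_m$ is at most the supremum of $R|Z|$ over the interval plus $(R|Z|)(t_{m-1}-)$. So $RZ\to0$ if and only if $z_m\to0$. The $z_m$ are independent. By L\'evy's inequality, $P(z_m>\varepsilon)$ lies between $P(|N(0,w_m)|>\varepsilon)$ and twice this probability. By the Borel-Cantelli lemmas, $z_m\to0$ almost surely exactly under the second condition in \eqref{eq:test}.
\end{proof}

\section{Coverage of the Confidence Bands}\label{app:bands}

We are in case (AJ). As in \citet{cck14}, we combine a Gaussian approximation with an anti-concentration bound. Here the bound is applied to each block separately.

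\begin{proof}[Proof of Theorem \ref{thm:band}]
Fix $z_0>0$ and put $M_J=\sup_J|U^n|$. We claim that
\begin{equation}\label{eq:anti}
P(|M_J-z|\le\lambda)\le c\lambda\qquad\text{for all }n,\ J\in\mathcal J_n,\ z\ge z_0,\ 0\le\lambda\le z_0/4,
\end{equation}
where $c$ may depend on $z_0$. For the remainder interval, $M_J=|U(\tau_n)|$. The claim then follows because centered normal densities are uniformly bounded on $[3z_0/4,\infty)$.

For $J=J_m$, let $\Phi^+_m(z)=P(\sup_{J_m}U\le z)$. This function is log-concave: it is a limit of finite-dimensional Gaussian probabilities, which are log-concave in $z$ by \citet{prekopa73}. Doob's inequality and Lemma~\ref{lem:block} give
\[
E\osc_m(U)\le E\osc_m(\Gamma_1)+2^{1-m}E\sup_{u<t_m}|Z(u)|\le c\sqrt{\eta_m}\to0 .
\]
As $P(U(t_{m-1})\le0)\ge1/2$, we have $\Phi_m^+(z_0/2)\ge1/4$ for large $m$. For the finitely many other $m$ we have $\Phi_m^+(z_0/2)>0$, because a tight centered Gaussian law charges every ball around the origin. So the concave functions $\log\Phi_m^+$ take values in a common interval $[-c,0]$ on $[z_0/2,\infty)$. They are therefore uniformly Lipschitz on $[3z_0/4,\infty)$, and so are the $\Phi_m^+$. Since $M_J=\max(\sup_JU,\sup_J(-U))$ and $U$ is symmetric, \eqref{eq:anti} follows.

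Let $\Phi_n(z)=P(\|U^n\|\le z)$. Proposition~\ref{prop:approx} and \eqref{eq:anti} yield, for large $n$ and uniformly in $z\ge z_0$,
\[
|P(\|W\|\le z)-\Phi_n(z)|\le\varepsilon_n+\sum_{J\in\mathcal J_n}P(|M_J-z|\le\lambda_J)\le\varepsilon_n+c\sum_{J\in\mathcal J_n}\lambda_J\to0 .
\]
Choose $t^*\in I$ with $\var U(t^*)>0$. Then $\limsup_n\Phi_n(z_0)\le P(|U(t^*)|\le z_0)$, which is small for small $z_0$. By monotonicity, the convergence is thus uniform in $z\ge0$. The same argument applies to $P_\xi(\|\wh W\|\le z)$, which proves the first assertion.

For large $n$, the function $\Phi_n$ is continuous, by \eqref{eq:anti} and because $\var U^n(t^*)>0$. For each small $\varepsilon>0$, with probability tending to one, $\wh z_\alpha$ lies between the $(1-\alpha-\varepsilon)$- and $(1-\alpha+\varepsilon)$-quantiles of $\Phi_n$. Hence all limit points of the coverage probability lie within $\varepsilon$ of $1-\alpha$.
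\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $T_1$ and $C_1$ take values in $\{1,2,\dots\}$. With $b\ge1$ to be chosen, define $s_l=S(l)$ and $g_l=P(C_1\ge l)$ by
\[
g_1=1,\qquad s_l=4^{-l}g_l,\qquad g_{l+1}=s_l/b .
\]
Then $F_1(\tau-)-F_1(t)=S(t)=bG(t)$ for $t\ge1$.

For $L>1$, the bounds $\wh S\le LS$ and $Y\ge n\bar H/L$ hold up to the largest observation with probability at least $1-L^{-1}-eLe^{-L}$ \citep[Lemmas 2.6 and 2.7]{gill83}. This is true for arbitrary distributions: the first bound is Doob's inequality, and the second reduces to uniform variables by the quantile transformation. Fix $L$ such that this probability exceeds $1-\varepsilon/2$.

For $k=1$ we have $\wh W=\wh S\wh Z$. By the telescoping that led to \eqref{eq:varZ}, the above bounds imply, for each $l$ with $Y(l)>0$,
\[
\var_\xi\wh W(l)\le\wh S(l)\,\frac{n\wh S(l-1)}{Y(l)}\le L^3\frac{s_l}{g_l}=L^34^{-l}.
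\]
Thus $E_\xi\|\wh W\|\le L^{3/2}$ and $\wh z_\alpha\le L^{3/2}/\alpha$, whatever the value of $b$.

Now take $n=\lceil\varepsilon/(2s_lg_{l+1})\rceil$. The probability that nobody is at risk at time $l+1$ tends to $e^{-\varepsilon/2}\ge1-\varepsilon/2$ as $l\to\infty$. On that event, $\wh F_1$ is constant from $l$ on, while $F_1$ still increases by $s_l$. So $\|W\|\ge\sqrt n\,s_l/2\ge\sqrt{\varepsilon b/8}$. For large $b$ this exceeds $L^{3/2}/\alpha$, and the coverage probability along this subsequence is asymptotically at most $\varepsilon$.
\end{proof}

\end{document}
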